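# A short proof of the 1/3 bound for the codegree Turán density of tight cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Rong proved that the $k$-uniform tight cycle of length $\ell\ge 20k^2$ has codegree Turán density at most $1/3$ whenever $k/\gcd(k,\ell)$ is odd. We give a short elementary proof, valid for $\ell\ge 15k^2$. It replaces their global structural analysis by an observation about twins in a graph on $k$ vertices. We also give short proofs of their structure theorem and their lower bound.

## 1. Introduction

Let $G$ be a $k$-uniform hypergraph, or $k$-graph. We write $S+v$ for $S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$. A *completion* of a $(k-1)$-set $S$ is a vertex $w$ such that $S+w$ is an edge. The minimum codegree $\delta(G)$ is the least number of completions of a $(k-1)$-set. The *codegree Turán density* $\gamma(F)$, introduced by Mubayi and Zhao [6], is the limit of $\max\delta(G)/n$ over $F$-free $k$-graphs $G$ on $n$ vertices.

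The *tight cycle* $C_\ell^k$ has $\ell$ cyclically ordered vertices, and its edges are the sets of $k$ consecutive vertices. A *homomorphic copy* of $C_\ell^k$ in $G$ is a cyclic word of $\ell$ vertices, repetitions allowed, in which every $k$ consecutive letters form an edge. Throughout,
$$3\le k<\ell,\qquad s=\frac{k}{\gcd(k,\ell)}.$$

### Previous results

If $s=1$, then $\gamma(C_\ell^k)=0$ by a theorem of Erdős [2]. Han, Lo and Sanhueza-Matamala [3] proved that $\gamma(C_\ell^k)=1/2$ if $s$ is even and $\ell\ge 2k^2$. The work of Piga, Sanhueza-Matamala and Schacht [7] and of Ma [4] gives $\gamma(C_\ell^3)=1/3$ for all $\ell\ge10$ not divisible by $3$.

For general $k$ and odd $s$, I know of two proofs that $\gamma(C_\ell^k)\le 1/3$.

* Ma and Rong [5, Theorem 1.1] prove it for $\ell\ge20k^2$. They first split each edge into two parts. They then extend each splitting to a bipartition of the whole vertex set, describe every tight component, and show that all components give the same bipartition. The bound is deduced from the resulting structure theorem.
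* Balogh, Luo and Sankar [1] prove it independently for sufficiently large $\ell$, with no threshold specified in their theorem. They use Sankar's group-theoretic colouring theorem [8] to treat all lengths in a residue class together, and then transfer the result to a single long cycle.

### Results

Our main purpose is a simpler proof of this bound.

**Theorem 1.** *Let $\ell\ge15k^2$ and let $s$ be odd. Then every $k$-graph $G$ on $n\ge k$ vertices with $\delta(G)>n/3$ contains a homomorphic copy of $C_\ell^k$. Consequently $\gamma(C_\ell^k)\le1/3$.*

We also reprove the two companion results [5, Theorems 1.2 and 1.3]. Neither is needed for Theorem 1.

**Theorem 2.** *Let $\ell\ge 15k^2$. Let $G$ be a $k$-graph on $n\ge k$ vertices with $\delta(G)>n/3$ and no homomorphic copy of $C_\ell^k$. Then there is a vertex set $B$ with $n/3<|B|<2n/3$ such that $|e\cap B|$ and $|e\setminus B|$ are odd for every edge $e$.*

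**Theorem 3.** *Let $k\nmid\ell$. Let $p$ be the least prime factor of $s$, and let $t$ be the least odd integer with $t\ge\max(3,\gcd(k,\ell))$. Then $\gamma(C_\ell^k)\ge\max(1/p,1/t)$.*

### What is new

Apart from the constant $15$, the statements are due to Ma and Rong. The contribution is the proofs.

We begin, as they do, by splitting each edge into two *sides*. Lemma 4 is a streamlined form of [5, Section 5.1], and the sides correspond to the colours $S_i\times S_{k-i}$ in [1]. The connectivity argument in Lemma 5 is also from [5].

The new step consists of Lemmas 6 and 7. They show directly that a side of size $b\ge2$ yields a side of size $b-2$, and Theorem 1 follows at once. These two short lemmas replace the rest of Sections 5.2–5.4 of [5], as well as the deduction in its Section 4.2. The proof needs no partition of the vertex set, no description of tight components, no colouring theorem and no transfer from an infinite family. The only outside input is the standard passage from homomorphic copies to genuine ones.

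For Theorem 3 we keep the construction of [3] and the local replacement strategy of [5]. We use a different replacement rule, a reflection, which makes the verification short.

## 2. Proof of Theorem 1

Let $\ell\ge15k^2$. Let $G$ be a $k$-graph on $n\ge k$ vertices with $\delta(G)>n/3$ and no homomorphic copy of $C_\ell^k$. We shall show that $s$ is even.

Every $(k-1)$-set has at least two completions, since $n/3\ge1$. By the pigeonhole principle,
$$\text{among any three $(k-1)$-sets, two have a common completion.}\tag{$*$}$$

### 2.1. The two sides of an edge

**Lemma 4.** *Each edge can be partitioned into two sets, called its sides, so that the following hold.*

* *(a) No side has size divisible by $s$. In particular, no side is empty.*
* *(b) If $u,v$ are on opposite sides of $e$, then $e-u$ and $e-v$ have no common completion.*
* *(c) If $S+a$ and $S+b$ are edges, where $|S|=k-1$, then replacing $a$ by $b$ takes the sides of $S+a$ to the sides of $S+b$.*

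*Proof.* An *ordered edge* is a word listing the vertices of an edge. A *move* changes at most one letter of an ordered edge so that the result is again an ordered edge.

For an edge $e$, define a graph $J_e$ on $e$ by joining $u$ and $v$ if five moves suffice to turn an ordering of $e$ into the same ordering with $u$ and $v$ swapped. This does not depend on the ordering. If $e-u$ and $e-v$ have a common completion $w$, then three moves suffice:
$$(u,v)\to(w,v)\to(w,u)\to(v,u),\tag{1}$$
with all other letters fixed. By $(*)$, therefore, $J_e$ has no independent set of size three. So it has at most two components, and each connected induced subgraph has diameter at most three.

If each component occupies the same set of positions in two orderings of $e$, then $15(k-1)$ moves lead from one ordering to the other. Indeed, take a leaf of a spanning tree of a component. Give it its target position by at most three swaps, along a shortest path from the vertex currently holding that position. Delete the leaf from the graph and repeat. This uses at most $3(k-1)$ swaps in total.

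Suppose that some component has size divisible by $s$. Write $\ell=mk+r$ with $0\le r<k$. Rotation by $r$ places splits the $k$ positions into orbits of size $s$. List $e$ as $v_1\dots v_k$ so that this component occupies a union of orbits. The other component, if there is one, then does so too. Since $m-1\ge15(k-1)$, there are ordered edges
$$W_1=v_{r+1}\dots v_kv_1\dots v_r,\quad W_2,\quad\dots,\quad W_m=v_1\dots v_k,$$
each obtained from the previous one by a move. The cyclic word
$$W_1W_2\cdots W_m\,v_1\dots v_r$$
has length $\ell$. Any $k$ consecutive letters of $W_iW_{i+1}$ are the letters of $W_i$ or of $W_{i+1}$. Any $k$ consecutive letters of $W_mv_1\dots v_rW_1$ form $e$. So this is a homomorphic copy of $C_\ell^k$, a contradiction.

Since $s\mid k$, it follows that $J_e$ has exactly two components. Take them as the sides. Then (a) holds, and (b) follows from (1).

For (c), let $u,v$ be on one side of $e=S+a$, and let $z$ be on the other. Apply $(*)$ to $e-u$, $e-v$ and $e-z$. By (b), the first two have a common completion, so three moves swap $u$ and $v$. The corresponding vertices of $S+b$ can then be swapped in five moves: replace $b$ by $a$, swap $u$ and $v$, and replace $a$ by $b$. Hence they are on the same side of $S+b$. The converse holds by symmetry. ∎

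Call a $(k-2)$-set $T$ *splitting* if there is an edge $T+u+v$ with $u$ and $v$ on opposite sides.

**Lemma 5.** *If $T$ is splitting, then $x$ and $y$ are on opposite sides in every edge $T+x+y$.*

*Proof.* Let $L$ be the graph on $V(G)\setminus T$ whose edges are the pairs $xy$ with $T+x+y\in E(G)$. The conclusion holds for some edge $uv$ of $L$. By (b), $u$ and $v$ have no common neighbour in $L$. By $(*)$, every other vertex therefore has a common neighbour with $u$ or with $v$, so $L$ is connected. By (c), the conclusion passes from an edge of $L$ to every edge of $L$ that meets it. ∎

### 2.2. Twins and descent

For any $k$-set $K\subseteq V(G)$, **not necessarily an edge**, define a graph $H_K$ on $K$ by
$$uv\in E(H_K)\iff K-u-v\text{ is splitting}.$$
Two vertices of a graph are *twins* if every other vertex is adjacent to both or to neither.

**Lemma 6.**

* *(i) If $u\in K$ and $w$ completes $K-u$, then the neighbourhood of $u$ in $H_K$ is the side of $K-u+w$ not containing $w$. Thus every neighbourhood in $H_K$ is a side, and so is nonempty.*
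* *(ii) If $u,v\in K$ are distinct and $K-u$, $K-v$ have a common completion, then $u,v$ are twins in $H_K$. Thus, by $(*)$, among any three vertices of $H_K$ two are twins.*

*Proof.* (i) For $v\in K-u$, the edge $K-u+w$ equals $(K-u-v)+v+w$. By Lemma 5, $uv\in E(H_K)$ exactly when $v$ and $w$ are on opposite sides of this edge.

(ii) Let $w$ be a common completion. The edges $K-u+w$ and $K-v+w$ differ by replacing $v$ with $u$. By (c), a vertex of $K-u-v$ is opposite $w$ in one of them exactly when it is opposite $w$ in the other. Now apply (i). ∎

**Lemma 7.** *If some side has size $b\ge2$, then some side has size $b-2$.*

*Proof.* Let $e$ be an edge with sides $X_0,Y_0$, where $|Y_0|=b$. Choose $x\in X_0$, $y\in Y_0$, and a completion $x'\ne x$ of $e-x$. Put
$$X=X_0+x',\qquad Y=Y_0-y,\qquad K=X\cup Y.$$
Both $K-x'+y=e$ and $K-x+y=e-x+x'$ are edges, and by (c) both have $Y_0$ as a side. By Lemma 6(i), the neighbourhoods of $x$ and $x'$ in $H_K$ are $X-x$ and $X-x'$.

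No $u\in X$ is a twin of any $v\in Y$: one of $x,x'$ differs from $u$, and that vertex is adjacent to $u$ but not to $v$. Since $X$ and $Y$ are nonempty, Lemma 6(ii) shows that any two vertices of $X$ are twins, and so are any two vertices of $Y$.

Fix $v\in Y$. It is not adjacent to $x$, so it has no neighbour in $X$. It therefore has a neighbour in $Y-v$, so it is adjacent to all of $Y-v$. Thus its neighbourhood is $Y-v$. By Lemma 6(i), this is a side of size $b-2$. ∎

### 2.3. Conclusion

Every side has odd size, since otherwise repeated use of Lemma 7 would produce an empty side. In particular $k$ is even. Descending from any side gives a side of size $1$, and the side opposite it has size $k-1$. Descending again gives sides of all the sizes
$$k-1,\ k-3,\ \dots,\ 3,\ 1.$$
By (a), $s$ is not in this list. Since $1\le s\le k$, it follows that $s$ is even. This proves the first assertion of Theorem 1.

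The density bound follows by standard supersaturation (see [6]), which we recall. Let $s$ be odd, fix $\varepsilon>0$, and let $G'$ be a $k$-graph on $n$ vertices, with $n$ large and $\delta(G')\ge(1/3+\varepsilon)n$. By Hoeffding's inequality and a union bound, there is a constant $M=M(k,\varepsilon)\ge k$ such that at least half of the $M$-sets induce minimum codegree greater than $M/3$. So $G'$ contains $\Omega(n^M)$ copies of some $M$-vertex $k$-graph $F$ with $\delta(F)>M/3$.

By averaging, there is a partition $(V_u)_{u\in V(F)}$ of $V(G')$ such that $\Omega(n^M)$ of these copies place each $u$ in $V_u$. Erdős's theorem [2] says that an $M$-graph on $n$ vertices with $\Omega(n^M)$ edges contains, for large $n$, a complete $M$-partite $M$-graph with parts of size $\ell$. Applied to the vertex sets of these copies, it shows that $G'$ contains the blow-up of $F$ with parts of size $\ell$. As $F$ contains a homomorphic copy of $C_\ell^k$, this blow-up contains $C_\ell^k$. ∎

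## 3. Proof of Theorem 2

We keep the setting of Section 2, where we showed that $k$ is even and all sides have odd size. It remains to show that the sides come from one bipartition of $V(G)$.

**Lemma 8.** *If distinct $x,y\in K$ are not twins in $H_K$, then every $z\in K-x-y$ is adjacent to exactly one of them.*

*Proof.* Suppose first that $xy\notin E(H_K)$. By Lemma 6(ii), every other vertex is a twin of $x$ or of $y$. Say $z$ is a twin of $x$. Then $z$ is not adjacent to $y$. Let $z'$ be a neighbour of $x$. It is not a twin of $y$, so it is a twin of $x$. If $z=z'$, we are done. Otherwise the edge $xz'$ gives the edge $zz'$, which in turn gives the edge $zx$.

Now suppose that $xy\in E(H_K)$, so that $T=K-x-y$ is splitting. Let $w$ complete $T+x$. The set $T+x$ has no common completion with $T+w$, by Lemma 5 and (b). It has none with $T+y$, by Lemma 6(ii). So by $(*)$, the sets $T+w$ and $T+y$, which may coincide, have a common completion $w'$.

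Consider the edge $f=T+w+w'$. By Lemma 6(i) and (c), $z$ is adjacent to $y$ exactly when it is opposite $w$ in $f$. Likewise, $z$ is adjacent to $x$ exactly when it is opposite $w'$ in $f$. By Lemma 5, $w$ and $w'$ are on opposite sides of $f$, so exactly one of these holds. ∎

We claim that whether two vertices $u,v$ are on the same side does not depend on the edge containing them. By (c), all edges containing a given $(k-1)$-set $S\supseteq\{u,v\}$ agree on this. We can pass between any two such sets $S$ by changing one vertex at a time, keeping $u$ and $v$. So it suffices to compare $K-x$ with $K-y$, where $u,v,x,y$ are distinct vertices of a $k$-set $K$.

By Lemma 6(i), the edges containing $K-x$ separate $u$ from $v$ if and only if $x$ is adjacent in $H_K$ to exactly one of $u,v$. By Lemma 8, the neighbourhoods of $x$ and $y$ within $\{u,v\}$ are equal or complementary. So the condition holds for $x$ if and only if it holds for $y$. This proves the claim.

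Since $k$ is even, we have $k\ge4$, so any three vertices lie in a common edge. Being on the same side is therefore an equivalence relation on $V(G)$ with exactly two classes. Let $B$ be one of them. The sides of each edge $e$ are $e\cap B$ and $e\setminus B$, and both have odd size.

Finally, take an edge $e$ and $u\in e\cap B$. By parity, every completion of $e-u$ lies in $B$, so $|B|>n/3$. The same argument applies to $V(G)\setminus B$. ∎

## 4. Proof of Theorem 3

Split $n$ vertices into $d$ nearly equal classes, labelled by $\mathbb Z_d$. The *type* of a $k$-set is the multiset of its labels. Two distinct types are *adjacent* if one arises from the other by changing one label. Consecutive edges of a tight cycle have equal or adjacent types.

Suppose that $I\subseteq\mathbb Z_d$ and that every edge of a copy of $C_\ell^k$ has exactly $a$ labels in $I$. Each vertex of the cycle lies in $k$ of its edges, so $k\mid a\ell$. Hence
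$$s\mid a.\tag{2}$$

Call a type *regular* if its labels sum to $1$. Call a regular type *bad* if all its multiplicities are divisible by $s$. No two regular types are adjacent. So if all edges of a copy of $C_\ell^k$ have regular type, then they all have the same type, and by (2) this type is bad.

For $d=p$ there are no bad types, since their labels would sum to $0$. The $k$-sets of regular type therefore form a $C_\ell^k$-free $k$-graph of minimum codegree $n/p-O(1)$. This is the construction of [3], and it gives the bound $1/p$. If $s\le4$, then $p\le3\le t$ and we are done. So assume $s\ge5$, and take $d=t$.

**The construction.** Every bad type misses a label. Otherwise $k\ge ds\ge k$, so every label occurs exactly $s$ times. The sum of the labels is then $sd(d-1)/2$, which is $0$ in $\mathbb Z_d$ because $d$ is odd.

For each bad type $x$, fix a missing label $\alpha$. For each label $i$ occurring in $x$, let the *reflection* $x^i$ be the type obtained by changing one $i$ to $2\alpha-i$. It is not regular, as $2\alpha-i\ne i$. Call a type *allowed* if it is a reflection, or is regular and not bad. Let $G$ consist of all $k$-sets of allowed type.

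Every $(k-1)$-set extends to a regular type by adding some label $i$. If that type is bad, adding $2\alpha-i$ instead gives a reflection. Thus $\delta(G)\ge n/t-O(1)$.

Suppose that $G$ contains a copy $C$ of $C_\ell^k$. Bad types are not allowed, so the type of some edge of $C$ is a reflection $x^i$. Translate all labels so that the chosen missing label of $x$ is $0$. The regular types are now those with the same sum as $x$, and $x^i$ arises from $x$ by the change $i\to-i$. Every allowed regular neighbour of $x^i$ arises from $x^i$ by a change
$$m\to m+2i,\qquad m\notin\{0,-i\}.\tag{3}$$
Here $m\ne0$ because $x^i$ misses $0$, and $m\ne-i$ because that change restores $x$.

**Every edge of $C$ has type $x^i$ or a type given by (3).** Since regular types are pairwise nonadjacent, it suffices to show that no other reflection is adjacent to $x^i$ or to a type given by (3). Distinct bad types are at least $s\ge5$ changes apart, so their reflections are at least three changes apart. Hence we need only consider $x^j$ with $j\ne i$.

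To pass from $x^i$ to $x^j$, one removes the labels $-i,j$ and inserts the labels $i,-j$. The sets $\{-i,j\}$ and $\{i,-j\}$ are disjoint. So $x^i$ and $x^j$ are not adjacent, and any common neighbour arises from $x^i$ by changing one of $-i,j$ to one of $i,-j$. For a change of the form (3), this forces $m=j$ and $j+2i\in\{i,-j\}$. Either possibility gives $m=j=-i$, which is excluded. This proves the assertion.

**An invariant.** The order $h$ of $i$ in $\mathbb Z_d$ is odd and at least $3$. The set
$$I=\{2i,4i,\dots,(h-1)i\}$$
contains $-i$ but not $i$. A change $m\to m+2i$ enters $I$ only if $m=0$, and leaves $I$ only if $m=-i$. By (3), every edge of $C$ therefore has as many labels in $I$ as $x^i$ has. This is one more than $x$ has, so it is $1$ modulo $s$, contradicting (2). ∎
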